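\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\de}{\,\mathrm{d}\mathsf{e}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\ch}{ch}
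\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Derived invariance of reduced DT invariants]{A short proof of the derived invariance of reduced Donaldson--Thomas invariants of abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck, Piyaratne and Toda proved that, outside an explicit set of classes, the reduced Donaldson--Thomas invariants of an abelian threefold are independent of the polarization and preserved by all derived autoequivalences. We give a simpler proof. A uniqueness statement for stability conditions replaces the study of tilted hearts under Fourier--Mukai transforms. One elementary lemma, used twice, produces the Gieseker chamber. An application of Fubini's theorem replaces the equivariant Hall algebra.
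\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $A$ be a complex abelian threefold with an ample divisor $H$, and write $\Gamma\subset H^{2*}(A,\BQ)$ for the lattice of Chern characters. An element $a=(x,L)$ of $\A=A\times\widehat A$ acts on $D^b(A)$ by
\[ aE=T_x^*E\otimes L . \]
For $v\in\Gamma$, the reduced Donaldson--Thomas invariant $\DT_H(v)\in\BQ$ is a weighted count of the $\A$-orbits of $H$-Gieseker semistable sheaves of class $v$. It was introduced in special cases in \cite{Gul,OS}, and in general by Oberdieck, Piyaratne and Toda \cite{OPT}. We recall the definition in Section~\ref{ss:def}.

The main theorem of \cite{OPT} describes the behaviour of $\DT_H(v)$ under autoequivalences. Its proof develops an equivariant motivic Hall algebra with a Poisson integration map. It also uses good moduli spaces of complexes \cite{AHLH}, the wall structure of tilt stability, and Piyaratne's analysis of Fourier--Mukai transforms of double-tilted hearts \cite{Pi}. In this paper we prove the theorem without these tools.

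There has since been much progress on stability conditions. A distinguished family now exists on every projective variety \cite{LLL}. It has the full support property \cite{Ch}, and it has been compared asymptotically with Gieseker stability \cite{Xu}. We do not need these results either.

\subsection{Autoequivalences}
Write $\Xi(E)\subset\A$ for the stabilizer of the isomorphism class of $E$. A sheaf is \emph{semihomogeneous} when its stabilizer has dimension $3$. Let $\cC\subset\Gamma$ consist of the Chern characters of such sheaves and their negatives, and let $\chi$ be the Euler pairing.

\begin{thm}[{\cite[Theorem~1.1]{OPT}}]\label{thm:main}
Let $v\in\Gamma$, and assume
\begin{equation}\label{eq:hyp}
\chi(\gamma_1,\gamma_2)=0\quad\text{whenever } v=\gamma_1+\gamma_2 \text{ with }\gamma_1,\gamma_2\in\cC .
\end{equation}
Then $\DT_H(v)$ does not depend on $H$, and $\DT_H(g_*v)=\DT_H(v)$ for all $g\in\Aut D^b(A)$.
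\end{thm}

\subsection{Idea of the proof}
As in \cite{OPT}, we show that an invariant $\DT_\sigma(v)$ is constant on a component of the stability manifold which is preserved by autoequivalences and contains Gieseker chambers. We reach this in three steps.

\begin{enumerate}
\item[(i)] An $\A$-invariant stability condition with central charge $-\int e^{-\Omega}\ch$ is unique up to shift. So the action of an equivalence on these stability conditions can be read off from cohomology. The full support property then reduces to a bound on the rank, because $\chi(L,E)$ is the rank of a Fourier--Mukai transform of $E$ for every line bundle $L$.
\item[(ii)] In suitable coordinates, the Bogomolov inequality and its analogue for $\ch_3$ have the same form $rc\le d^2$. A single lemma then compares stability before and after each of the two tilts, and gives the Gieseker chamber.
\item[(iii)] A regular element of the ordinary Hall algebra defines a constructible function on isomorphism classes of objects. For a bracket, we integrate this function over $\A$-orbits by fibering over pairs of orbits. The fibers are the abelian varieties $\A/(\Xi(E_1)+\Xi(E_2))$, so the integral vanishes under \eqref{eq:hyp}.
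\end{enumerate}

The uniqueness statement in (i), and the method of testing against semihomogeneous bundles, are due to Fu, Li and Zhao \cite{FLZ}. They assume the support property for the lattice of a fixed polarization. We cannot assume this after applying an equivalence, so we prove the version we need. Fourier--Mukai transforms are used to strengthen the support property in \cite{OPT}, and uniqueness is used for that purpose on products of curves in \cite{LMPSZ}. Measuring a class by its Euler pairings is as in \cite{Ch}. The lemma in (ii) is a uniform version of \cite[Proposition~14.2]{Br2}, and the parallel treatment of the two tilts follows \cite{PT}. The facts on stabilizers behind (iii) were found in \cite[Sections~2.2, 4.2, 4.3]{OPT}, and are reproved here.

No result of \cite{OPT} is assumed. We quote the following foundations, all of which are also inputs to \cite{OPT}: results of Mukai and Orlov (Section~\ref{ss:semihom}), Joyce's regularity theorem and the Behrend function identities (Sections~\ref{ss:def} and~\ref{ss:bracket}), Bridgeland's deformation theorem (Section~\ref{ss:review}), and the double tilt construction with its moduli stacks (Theorem~\ref{thm:input}).

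\subsection{Plan of the paper}
Section~\ref{s:DT} recalls the invariants and carries out (iii). Section~\ref{s:stab} contains (i) and (ii). Section~\ref{s:wall} deduces Theorem~\ref{thm:main}.

\subsection{Conventions}
We write $\Phi$ for the Fourier--Mukai transform with kernel the Poincar\'e bundle $\mathsf P$. A group \emph{fixes} an object if it fixes its isomorphism class. A slope with denominator zero is $+\infty$, and an object is semistable if no non-zero subobject has larger slope. We abbreviate Harder--Narasimhan to HN. By the Lefschetz theorems and the Hodge index theorem, the Chern characters of line bundles span $\Gamma_\BQ$, and $\chi$ is non-degenerate.

\section{Reduced Donaldson--Thomas invariants}\label{s:DT}

\subsection{Semihomogeneous sheaves}\label{ss:semihom}
Let $X$ be an abelian variety of dimension $n$. A sheaf on $X$ is semihomogeneous if its stabilizer in $X\times\widehat X$ has dimension $n$.

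Suppose that a sheaf $F$ of rank $r>0$ is fixed by an abelian subvariety $G\subset X\times\widehat X$ with $\dim G\ge n$. Taking determinants gives
\begin{equation}\label{eq:det}
L^{r}\cong\det F\otimes T_x^*(\det F)^{-1}\qquad\text{for all }(x,L)\in G .
\end{equation}
Hence $G\to X$ is finite. It follows that $\dim G=n$, that $G\to X$ is onto, and that $F$ is a semihomogeneous vector bundle. By \eqref{eq:det}, its slope $c_1(F)/r\in\NS_\BQ(X)$ is determined by $G$.

We use the following facts from \cite[Sections~6, 7]{Mu1} and \cite[Sections~2, 3]{Or}.
\begin{enumerate}
\item[(M1)] For each $D\in\NS_\BQ(X)$ there is a simple semihomogeneous bundle $V_D$ with $\ch(V_D)=\rk(V_D)e^D$. Every semihomogeneous bundle of slope $D$ is an iterated extension of bundles $V_D\otimes L$ with $L\in\widehat X$.
\item[(M2)] The pullback of $V_D$ by some isogeny is a sum of copies of one line bundle. Hence $\Hom(V_D,V_{D'})\ne0$ if $D'-D$ is ample, since the higher $\Ext$ groups vanish and $\chi(V_D,V_{D'})>0$.
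\item[(O)] An equivalence $D^b(X)\to D^b(Y)$ of abelian varieties intertwines the two group actions through an isomorphism $X\times\widehat X\cong Y\times\widehat Y$. Its kernel is a shift of a sheaf. That sheaf is fixed by the graph of the isomorphism (up to signs), so it is semihomogeneous.
\end{enumerate}

\begin{lem}\label{lem:fixed}
Let $G\subset X\times\widehat X$ be an abelian subvariety with $\dim G\ge n$ which fixes non-zero sheaves $F_1,\dots,F_k$. Then $\dim G=n$, and there is a semihomogeneous sheaf $W$ such that each $F_i$ is an iterated extension of sheaves $aW$ with $a\in X\times\widehat X$.
\end{lem}

\begin{proof}
Let $\Psi=\Phi(-\otimes N)$, with $N$ so ample that all $\Psi(F_i)$ are vector bundles. By (O) and the discussion above, $\dim G=n$ and these bundles are semihomogeneous of a common slope $D$. By (M1), each $F_i$ is an iterated extension of translates of the complex $W=\Psi^{-1}(V_D)$. The last step of such a filtration shows that $F_i$ has cohomology in the top degree of $W$. The first step shows the same for the bottom degree. So $W$ is a sheaf, and it is semihomogeneous by (O).
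\end{proof}

Applying the lemma to the cohomology sheaves of a complex gives the following.

\begin{cor}\label{cor:fixed}
Let $G\subset\A$ be an abelian subvariety fixing $E\in D^b(A)$, where $\ch(E)\ne0$. Then $\dim G\le3$, and equality implies $\ch(E)\in\cC$.
\end{cor}

\subsection{Stabilizers of extensions}
Let $\mM$ be the algebraic stack of objects $E\in D^b(A)$ with $\Ext^{<0}(E,E)=0$ \cite{Lie}, and let $\nu$ be its Behrend function \cite{Beh,JS}. For the rest of Section~\ref{s:DT}, $\wW$ is one of two categories:
\begin{itemize}
\item the $H$-Gieseker semistable sheaves with a given reduced Hilbert polynomial;
\item the $\sigma$-semistable objects of a given phase, for $\sigma$ in the component $\Stab^\circ(A)$ of Theorem~\ref{thm:component}.
\end{itemize}
In both cases $\wW$ is abelian of finite length, closed under extensions, and $\A$-invariant. Its objects of class $v$ form an open substack $\mM_\wW(v)\subset\mM$ of finite type, and $v$ is a sum of classes of non-zero objects in only finitely many ways. Section~\ref{s:stab} uses nothing from this section except Section~\ref{ss:semihom}.

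\begin{lem}\label{lem:ext}
An abelian subvariety $G\subset\A$ fixes $E\in\wW$ if and only if it fixes every Jordan--H\"older factor of $E$.
\end{lem}

\begin{proof}
If $G$ fixes $E$, it permutes the finitely many factors. Being divisible, it fixes each of them.

For the converse, let $G$ fix $E_1,E_2\in\wW$. It suffices to show that $G$ fixes every extension of $E_2$ by $E_1$. An element $a\in G$, together with isomorphisms $aE_i\cong E_i$, induces an automorphism $u$ of $U=\Ext^1(E_2,E_1)$. The pairs $(a,u)$ obtained in this way form a constructible subgroup $R\subset G\times\GL(U)$, which is therefore closed. It surjects onto $G$.

Let $R_1$ and $R_2$ be the kernels of $R\to\GL(U)$ and $R\to G$. The group $R/R_1R_2$ is a quotient of a linear algebraic group and of an abelian variety, so it is trivial. Thus $R_1$ surjects onto $G$. In other words, for each $a$ the isomorphisms can be chosen to preserve every extension class.
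\end{proof}

\subsection{Reduced integrals}
The quotient of a complex variety by a constructible equivalence relation exists as a constructible set, unique up to constructible bijection \cite{Poi}. In this sense the set $|\mM_\wW(v)|$ of isomorphism classes is constructible, and so is its quotient by $\A$. We may therefore integrate constructible functions on these sets against the Euler characteristic $\mathsf e$, and Fubini's theorem holds.

Let $Y$ be a constructible set with an $\A$-action, and let $Y_0\subset Y$ be the locus where the stabilizer $\Xi(y)$ is finite. For an invariant constructible function $f$, put
\[ \int_Y^{\red}f=\int_{Y_0/\A}\frac{f(y)}{|\Xi(y)|}\de . \]
If $p\colon Y\to Y'$ is equivariant and $p^{-1}(Y'_0)=Y_0$, then
\begin{equation}\label{eq:fubini}
\int_Y^{\red}f=\int_{Y'}^{\red}p_*f ,
\end{equation}
where $p_*$ is integration along fibers. Indeed, the fiber of $Y_0/\A\to Y'_0/\A$ at $y'$ is the quotient of $p^{-1}(y')$ by the finite group $\Xi(y')$, and the orbit of $y$ under this group has $|\Xi(y')|/|\Xi(y)|$ points.

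\subsection{Definition of the invariants}\label{ss:def}
Let $H(\wW)$ be the ordinary motivic Hall algebra of $\wW$, with rational coefficients \cite{Br3}, and let $\BL$ be the class of the affine line. An element is \emph{regular} if it is a linear combination of classes $[S\to\mM_\wW(v)]$, with $S$ a variety, over the ring $K_0(\mathrm{Var})_\BQ[\BL^{-1},[\BP^k]^{-1}:k\ge1]$.

A regular element $\alpha$ defines a constructible function $\overline\alpha$ on isomorphism classes. For a family $(E_s)_{s\in S}$ it is
\[ \overline\alpha(E)=\mathsf e\{s\in S:E_s\cong E\}, \]
and coefficients are replaced by their Euler characteristics. This is well defined, because $\overline\alpha(E)$ is a specialization of the virtual Poincar\'e series of the part of $\alpha$ lying over $E$. We call $\alpha$ \emph{invariant} if the function $\overline\alpha$ is $\A$-invariant, and then we set
\[ I(\alpha)=\int^{\red}\nu\,\overline\alpha . \]

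Let $\delta(v)$ be the class of $\mM_\wW(v)$, and define $\epsilon(v)$ by
\[ \sum_{v\ne0}\epsilon(v)=\log\Big(1+\sum_{v\ne0}\delta(v)\Big). \]
Joyce's theorem says that $(\BL-1)\epsilon(v)$ is regular; see \cite[Theorem~8.7]{Jo}, and \cite[Section~5]{PT} for complexes. This element is invariant, because each $a\in\A$ induces an automorphism of $H(\wW)$ fixing every $\delta(v)$. Define
\[ \DT_\wW(v)=I\big((\BL-1)\epsilon(v)\big). \]

For Gieseker stability this is the invariant $\DT_H(v)$ of \cite[Section~2]{OPT}. There the same function is first pushed forward to the moduli space of S-equivalence classes, and the reduced integral is taken on that space. The two definitions agree by Lemma~\ref{lem:ext} and \eqref{eq:fubini}. As in \cite{OPT}, one sets $\DT_H(-v)=\DT_H(v)$, and $\DT_H(v)=0$ if neither $v$ nor $-v$ is the class of a non-zero sheaf.

\subsection{Integrals of brackets}\label{ss:bracket}
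For $E_1,E_2\in\wW$, write $E_\xi$ for the extension with class $\xi$. The Behrend function identities are
\begin{gather*}
\nu(E_1\oplus E_2)=(-1)^{\chi(E_1,E_2)}\nu(E_1)\nu(E_2),\\
\int_{\BP\Ext^1(E_2,E_1)}\nu(E_\xi)\de-\int_{\BP\Ext^1(E_1,E_2)}\nu(E_\xi)\de\\
=\big(\ext^1(E_2,E_1)-\ext^1(E_1,E_2)\big)\,\nu(E_1\oplus E_2).
\end{gather*}
See \cite[Theorem~5.11]{JS} and \cite[Theorem~2.6]{To}.\footnote{The conventions of these papers include $H^1(\oO)=0$. The proof in \cite{To} rests on the $d$-critical structure of $\mM$ and a slice theorem, and does not use this vanishing. The identities are needed in the same generality in \cite{OPT}.}

\begin{prop}\label{prop:bracket}
Let $\alpha_1,\alpha_2\in H(\wW)$ be regular and invariant, of non-zero classes $\gamma_1,\gamma_2$. Then
\[ \{\alpha_1,\alpha_2\}=\frac{\alpha_1*\alpha_2-\alpha_2*\alpha_1}{\BL-1} \]
is regular and invariant. If $v=\gamma_1+\gamma_2$ satisfies \eqref{eq:hyp}, then $I(\{\alpha_1,\alpha_2\})=0$.
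\end{prop}

\begin{proof}
Consider first two families over varieties $S_1,S_2$. Stratify $S_1\times S_2$ so that the groups $\Hom$ and $\Ext^1$ form vector bundles. As in \cite[Section~7]{Br3}, a stratum $S$ contributes to the Hall product the element
\[ \BL^{-\hom(E_2,E_1)}\Big([S\to\mM]+(\BL-1)[\BP\Ext^1(E_2,E_1)\to\mM]\Big). \]
The first map classifies $E_1\oplus E_2$. The second is defined on a projective bundle over $S$ and classifies $E_\xi$.

Put $Y_i=|\mM_\wW(\gamma_i)|$ and $Y=|\mM_\wW(v)|$. By bilinearity, the bracket is regular and its function is
\[ E\longmapsto\int_{Y_1\times Y_2}\overline\alpha_1(E_1)\,\overline\alpha_2(E_2)\,k(E_1,E_2,E)\de , \]
where $k(E_1,E_2,E)=m(E_1,E_2,E)-m(E_2,E_1,E)$ and
\[ m(E_1,E_2,E)=\mathsf e\{\xi\in\BP\Ext^1(E_2,E_1):E_\xi\cong E\}-\hom(E_2,E_1)\,1_{E\cong E_1\oplus E_2}. \]
This function is invariant, since $k$ is invariant under the diagonal action. The Behrend function identities and Serre duality give
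\[ \int_Y\nu(E)\,k(E_1,E_2,E)\de=(-1)^{\chi(\gamma_1,\gamma_2)}\chi(\gamma_1,\gamma_2)\,\nu(E_1)\nu(E_2). \]

On the support of $k$, Lemma~\ref{lem:ext} shows that $\Xi(E)$ and $\Xi(E_1)\cap\Xi(E_2)$ have the same identity component. So \eqref{eq:fubini} applies to the projections from this support to $Y$ and to $Y_1\times Y_2$. We obtain
\[ I(\{\alpha_1,\alpha_2\})=(-1)^{\chi(\gamma_1,\gamma_2)}\chi(\gamma_1,\gamma_2)\int_{Y_1\times Y_2}^{\red}(\nu\overline\alpha_1)(E_1)\,(\nu\overline\alpha_2)(E_2). \]
The integrand and the stabilizer are constant on the fibers of
\[ (Y_1\times Y_2)/\A\longrightarrow Y_1/\A\times Y_2/\A . \]
These fibers are the abelian varieties $\A/(\Xi(E_1)+\Xi(E_2))$. So the integral vanishes unless some fiber is a point. In that case $\dim\Xi(E_1)+\dim\Xi(E_2)\ge6$, and Corollary~\ref{cor:fixed} gives $\gamma_1,\gamma_2\in\cC$. Then $\chi(\gamma_1,\gamma_2)=0$ by \eqref{eq:hyp}.
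\end{proof}

\section{Stability conditions on abelian threefolds}\label{s:stab}

\subsection{Review of stability conditions}\label{ss:review}
A \emph{pre-stability condition} $\sigma=(Z,\pP)$ consists of a homomorphism $Z\colon\Gamma\to\BC$ and a slicing $\pP$ of $D^b(A)$, with $Z(E)\in\BR_{>0}e^{i\pi\phi}$ for $0\ne E\in\pP(\phi)$ \cite{Br1}. It is \emph{invariant} if $\A$ preserves each $\pP(\phi)$. It has the \emph{full support property} if, for some norm on $\Gamma_\BR$ and some constant $C$,
\[ \|\ch(E)\|\le C|Z(E)|\qquad\text{for all semistable }E. \]

The pre-stability conditions with this property form a manifold $\Stab(A)$, and $\sigma\mapsto Z$ is a local homeomorphism. More precisely, if $|Z'(E)-Z(E)|\le\frac1{10}|Z(E)|$ for all $\sigma$-semistable $E$, then the segment from $Z$ to $Z'$ lifts to a path starting at $\sigma$; see \cite[Theorem~7.1]{Br1} and \cite[Appendix~A]{BMS}. The group $\BC$ acts on $\Stab(A)$ by rescaling $Z$ and shifting phases.

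Each $a\in\A$ acts continuously on $\Stab(A)$ and preserves central charges, so its fixed locus is open and closed. Hence invariance propagates over connected components.

\subsection{Double tilting}
A \emph{tilting datum} $(\eE;r,d,c)$ consists of the heart $\eE$ of a bounded t-structure and homomorphisms $r,d,c\colon\Gamma\to\BQ$ such that:
\begin{itemize}
\item $r\ge0$ on $\eE$, and $d\ge0$ on objects of $\eE$ with $r=0$;
\item the slope $\mu=d/r$ has HN filtrations on $\eE$;
\item $rc\le d^2$ on $\mu$-semistable objects.
\end{itemize}
Let $\tT$ and $\fF$ consist of the objects whose HN slopes are all $>0$ and all $\le0$, respectively. The tilt $\eE^\dagger=\langle\fF[1],\tT\rangle$ is a heart on which $d\ge0$. It carries the slopes
\[ \mu^\dagger_s=\frac{c-sr}{d},\qquad s>0 . \]

Let $\dD(A)\subset\NS_\BC(A)$ be the convex open set of classes with ample imaginary part. Let $\dD_0(A)$ be the dense subset of classes
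\[ \Omega=B+\tau H,\qquad \tau=\sqrt{-3},\qquad B,H\in\NS_\BQ(A),\quad H\text{ ample}. \]
For $\Omega\in\dD(A)$ put $Z_\Omega(E)=-\chi(e^\Omega,\ch(E))$. For $\Omega\in\dD_0(A)$ put also $v_i=i!\,H^{3-i}(e^{-B}\ch)_i$, and define
\[ 6Z_{\Omega,s}=-(v_3-2v_1)+sv_1+3\tau(v_2-v_0). \]
Expanding the exponential shows that $Z_\Omega=Z_{\Omega,7}$.

By the Bogomolov inequality, $(\Coh(A);v_0,v_1,v_2)$ is a tilting datum. Call its tilt $\bB$. The slope $\mu_1^\dagger=(v_2-v_0)/v_1$ on $\bB$ defines \emph{tilt stability}. It has HN filtrations, and $v_2-v_0\ge0$ on objects of $\bB$ with $v_1=0$ \cite[Section~3.2]{BMT}. Let $\aA$ be the tilt of $\bB$ with respect to this slope.

\begin{thm}[\cite{BMT,BMS,PT}]\label{thm:input}
Let $\Omega=B+\tau H\in\dD_0(A)$.
\begin{enumerate}
\item[(a)] Tilt semistable objects satisfy
\[ v_1^2-v_0v_2\ge0,\qquad v_1^2-v_0v_2+v_2^2-v_1v_3\ge0 . \]
\item[(b)] The pair $(Z_\Omega,\aA)$ defines a pre-stability condition $\sigma_\Omega$.
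\item[(c)] If $B=0$, the pairs $\sigma_{\Omega,s}=(Z_{\Omega,s},\aA)$ with $s>0$ form a continuous family of stability conditions with the support property for $(v_0,v_1,v_2,v_3)$.
\item[(d)] Suppose that a component of $\Stab(A)$ contains $\sigma_\Omega$. For every $\sigma$ in it, the $\sigma$-semistable objects of given class and phase form an open substack of $\mM$ of finite type.
\end{enumerate}
\end{thm}

For (a) and (b) see \cite[Sections~5, 7.3]{BMT}, \cite[Theorem~1.1]{BMS} and \cite[Theorem~1.4]{PT}, with $\omega=\sqrt3H$. For (c) see \cite[Theorem~8.2, Proposition~8.10]{BMS}. For (d) see \cite[Theorem~4.2, Proposition~4.12]{PT}.

The sum of the two inequalities in (a) is
\[ v_0^2+v_1(v_3-2v_1)\le(v_2-v_0)^2 . \]
Therefore
\begin{equation}\label{eq:second}
(\bB;\,r,d,c)=(\bB;\ v_1,\ v_2-v_0,\ v_3-2v_1)
\end{equation}
is again a tilting datum. Its tilt is $\aA$, and $\mu_s^\dagger$-semistability in $\aA$ is $Z_{\Omega,s}$-semistability. The construction shows that $\sigma_\Omega$ is invariant.

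\begin{lem}\label{lem:rank}
Every $\sigma_\Omega$-semistable object $E$ satisfies $H^3|\rk E|\le5|Z_\Omega(E)|$.
\end{lem}

\begin{proof}
Assume $E\in\aA$. Use the datum \eqref{eq:second} and put $u=c-7r$, so that $6Z_\Omega=-u+3\tau d$. By semistability, $u\le|u(E)|$ on subobjects of $E$ and $u\ge-|u(E)|$ on quotients.

Let $Q$ run over the HN factors of $\hH^{-1}_\bB(E)$ and $\hH^0_\bB(E)$, so that $\sum|d(Q)|=d(E)$. A factor with $|d|<r$ has $c\le d^2/r\le r$, hence $u\le-6r$. The factors of $\hH^{-1}_\bB(E)$ of this kind make up, after a shift by $[1]$, a subobject of $E$. Those of $\hH^0_\bB(E)$ make up a quotient of $E$. So the sum of $r(Q)$ over each of these two groups is at most $|u(E)|/6$. All other factors have $r\le|d|$, and therefore
\[ \sum r(Q)\le\tfrac13|u(E)|+d(E). \]
The first inequality in Theorem~\ref{thm:input}(a) reads $v_0(v_0+d)\le r^2$, and gives $|v_0(Q)|\le r(Q)+|d(Q)|$. Thus $|v_0(E)|\le\frac13|u(E)|+2d(E)\le5|Z_\Omega(E)|$.
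\end{proof}

\subsection{Uniqueness}
The next lemma is a variant of \cite[Proposition~3.1.4]{Pol}. The proof adapts an argument of Bayer recorded in \cite[Section~2]{FLZ}.

\begin{lem}\label{lem:semistable}
A semihomogeneous sheaf $V$ is semistable for every invariant pre-stability condition.
\end{lem}

\begin{proof}
Otherwise there is a triangle $E_1\to V\to E_2$ with non-zero $E_1\in\pP(>\phi)$ and $E_2\in\pP(\le\phi)$. By its uniqueness, $\Xi(V)$ fixes $E_1$, $E_2$ and their cohomology sheaves. Let $k$ be the top degree of $E_1$ and $l$ the bottom degree of $E_2$. By Lemma~\ref{lem:fixed}, some $a\in\A$ gives
\[ \Hom(E_1,aE_2[l-k])=\Hom(\hH^k(E_1),a\hH^l(E_2))\ne0 . \]
Since $aE_2\in\pP(\le\phi)$, this forces $l>k$. But then $V$ has cohomology in both degrees $k$ and $l$, a contradiction.
\end{proof}

\begin{prop}[{cf.\ \cite[Section~4]{FLZ}}]\label{prop:unique}
Let $\Omega\in\dD_0(A)$. Two invariant pre-stability conditions with central charge $Z=Z_\Omega$ differ by an even shift.
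\end{prop}

\begin{proof}
Let $\pP$ and $\pP'$ be the slicings. For $x\in\BQ$ write $V_x=V_{B+xH}$. For an object $E$, the real polynomial $p_E(x)=\int e^{-B-xH}\ch(E)$ has degree at most $3$, and
\[ \chi(V_x,E)=\rk(V_x)\,p_E(x),\qquad Z(E)=-p_E(\tau). \]

\smallskip\noindent\textbf{Step 1.} \emph{The phases of the $V_x$.}
The number $Z(V_x)$ is a positive multiple of $(\tau-x)^3$. The function $\psi(x)=\frac3\pi\arg(\tau-x)$ is an increasing bijection $\BR\to(0,3)$. By Lemma~\ref{lem:semistable}, $V_x\in\pP(\psi(x)+k(x))$ for an even integer $k(x)$.

For $x<y$, (M2) and Serre duality give non-zero maps $V_x\to V_y$ and $V_y\to V_x[3]$. Hence
\[ 0\le\psi(y)-\psi(x)+k(y)-k(x)\le3 . \]
Taking $y$ close to $x$ shows that $k$ is non-decreasing. Taking $x\ll0\ll y$ then shows that $k$ is constant. After even shifts, $V_x$ has phase $\psi(x)$ in both slicings.

\smallskip\noindent\textbf{Step 2.} \emph{A formula for $Z$.}
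Take $x_0\in\BQ$ with $\theta=\psi(x_0)<1$. Define $x_1,x_2$ by $\psi(x_j)=\theta+j$. They are rational, because $e^{i\pi/3}\in\BQ(\tau)$. The three objects $S_j=V_{x_j}[-j]$ have phase $\theta$ in both slicings.

Put $q(x)=\prod_j(x-x_j)$. Then $q(\tau)\in\BR_{<0}e^{i\pi\theta}$, and partial fractions give
\[ \frac{e^{-i\pi\theta}Z(E)}{|q(\tau)|}=\frac{p_E(\tau)}{q(\tau)}\in\BR+\sum_{j=0}^2\frac{p_E(x_j)}{q'(x_j)(\tau-x_j)} . \]
The sign of $q'(x_j)$ is $(-1)^j$. Taking imaginary parts, we get constants $m_j>0$ with
\begin{equation}\label{eq:three}
\Imm\big(e^{-i\pi\theta}Z(E)\big)=-\sum_{j=0}^2m_j\,\chi(S_j,E)\qquad\text{for all }E.
\end{equation}
(Compare the reduced central charges of \cite{Li}.) By shifting the $S_j$, we obtain such a triple for every $\theta$ in a dense set $\Theta\subset\BR$.

\smallskip\noindent\textbf{Step 3.} \emph{We have $\pP(\le\phi)\subset\pP'(\le\phi+1)$.}
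Let $E\in\pP(\le\phi)$. Choose $\theta\in\Theta$ with $\theta>\phi$ such that no $\pP'$-HN factor of $E$ has phase in $\theta+\BZ$.

The functor $\Psi=\Phi(S_0^\vee\otimes-)$ is faithful, since $\oO_A$ is a summand of $S_0\otimes S_0^\vee$. The derived fibers of $\Psi(E)$ are the complexes $\mathbf R\!\Hom(S_0\otimes L,E)$ with $L\in\widehat A$. They lie in degrees $\ge1$, hence so does $\Psi(E)$. For $F\in\pP'(>\theta+2)$, Serre duality shows in the same way that $\Psi(F)$ lies in degrees $\le0$. So $\Hom(F,E)=0$, which proves $E\in\pP'(<\theta+2)$.

Now take the triangle $F\to E\to F'$ with $F\in\pP'((\theta+1,\theta+2))$ and $F'\in\pP'(<\theta+1)$. For $k\le0$ the groups $\Ext^{k-1}(S_j,F')$ and $\Ext^k(S_j,E)$ vanish, hence so does $\Ext^k(S_j,F)$. For $k\ge2$ we have
\[ \Ext^k(S_j,F)=\Hom(F,S_j[3-k])^\vee=0 . \]
Thus $\chi(S_j,F)\le0$, and \eqref{eq:three} gives $\Imm(e^{-i\pi\theta}Z(F))\ge0$. This quantity is negative on non-zero objects of $\pP'((\theta+1,\theta+2))$, so $F=0$. Letting $\theta$ tend to $\phi$ proves the claim.

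\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.}
By Step 3, symmetry, and passage to orthogonals, we have
\[ \pP'(\le\phi-1)\subset\pP(\le\phi),\qquad\pP'(>\phi)\subset\pP(>\phi-1). \]
For $E\in\pP(\le\phi)$, take the triangle $F\to E\to F'$ with $F\in\pP'((\phi,\phi+1])$ and $F'\in\pP'(\le\phi)$. As $F$ is an extension of $E$ by $F'[-1]$, the two inclusions give $F\in\pP((\phi-1,\phi])$. If $F\ne0$, then $Z(F)$ lies in two disjoint half-planes. Hence $\pP(\le\phi)\subset\pP'(\le\phi)$, and by symmetry $\pP=\pP'$.
\end{proof}

\subsection{Fourier--Mukai transforms}
Represent classes in $\NS_\BR$ by Hermitian matrices. A class $\Omega\in\dD(A)$ is then an invertible complex matrix, and
\begin{equation}\label{eq:FM}
\Phi_*e^\Omega=\Big(\int_A\frac{\Omega^3}{6}\Big)\,e^{-\Omega^{-1}} .
\end{equation}
For ample line bundles this formula is \cite[Proposition~3.11]{Mu2}, and it extends by Zariski density. We have $-\Omega^{-1}\in\dD(\widehat A)$, because
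\[ \Imm(-\Omega^{-1})=\Omega^{-1}(\Imm\Omega)(\Omega^{-1})^* . \]

The following is the case of Piyaratne's theorem \cite{Pi} that we need.

\begin{prop}\label{prop:FM}
Let $g\colon D^b(A)\to D^b(A')$ be an equivalence of abelian threefolds, and let $\Omega\in\dD_0(A)$. Then $g_*e^\Omega=\zeta e^{\Omega'}$ for some $\zeta\in\BC^*$ and $\Omega'\in\dD_0(A')$. Moreover $g_*\sigma_\Omega$ lies in the $\BC$-orbit of $\sigma_{\Omega'}$.
\end{prop}

\begin{proof}
Suppose first that the kernel of $g$ has rank $\rho\ne0$. By (O) and (M1), its Chern character is $\rho e^D$. Write $D=D_1+D_2+(1\times f)^*c_1(\mathsf P)$, where $D_1\in\NS_\BQ(A)$, $D_2\in\NS_\BQ(A')$ and $f\in\Hom(A',\widehat A)_\BQ$. Then
\[ g_*=\rho\,e^{D_2}\circ f^*\circ\Phi_*\circ e^{D_1}. \]
As $g_*$ is bijective, a multiple of $f$ is an isogeny. Each factor is defined over $\BQ$, so the first claim follows from \eqref{eq:FM}.

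In general, choose a line bundle $L$ with $\chi(L,g(\oO_x))\ne0$, and put $h=\Phi(-\otimes L^{-1})$. The kernels of $hg$ and $h^{-1}$ have non-zero rank, so the first claim holds for $g=h^{-1}(hg)$.

Finally, $g_*\sigma_\Omega$ is invariant by (O), and its central charge is $-\chi(g_*e^\Omega,-)=\zeta Z_{\Omega'}$. The second claim follows from Proposition~\ref{prop:unique}.
\end{proof}

\subsection{Full support property}

\begin{thm}\label{thm:component}
All $\sigma_\Omega$, and all $\sigma_{\Omega,s}$ with $B=0$, lie in one connected component $\Stab^\circ(A)$ of $\Stab(A)$. This component consists of invariant stability conditions and is preserved by $\Aut D^b(A)$.
\end{thm}

\begin{proof}
Let $E$ be $\sigma_\Omega$-semistable and let $L$ be a line bundle. Apply Proposition~\ref{prop:FM} to $g=\Phi(-\otimes L^{-1})$, and write $\Omega'=B'+\tau H'$. The object $g(E)$ is $\sigma_{\Omega'}$-semistable of rank $\chi(L,E)$. By Lemma~\ref{lem:rank},
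\[ |\chi(L,E)|\le\frac{5}{|\zeta|\,(H')^3}\,|Z_\Omega(E)| . \]
By \eqref{eq:FM}, the constant extends to a continuous function of $\Omega\in\dD(A)$. If $L$ runs over line bundles giving a basis of $\Gamma_\BQ$, then $\max_L|\chi(L,-)|$ is a norm. So $\sigma_\Omega$ has the full support property, with a constant that is locally bounded on $\dD(A)$.

By Section~\ref{ss:review}, every point of $\dD(A)$ therefore has a neighbourhood $U$ with the following property. For $\Omega_1,\Omega_2\in U\cap\dD_0(A)$, the segment from $Z_{\Omega_1}$ to $Z_{\Omega_2}$ lifts to a path starting at $\sigma_{\Omega_1}$. The endpoint is invariant, so by Proposition~\ref{prop:unique} it lies in the $\BC$-orbit of $\sigma_{\Omega_2}$. Since $\dD(A)$ is connected, all $\sigma_\Omega$ lie in one component. Its points are invariant, and Proposition~\ref{prop:FM} shows that autoequivalences preserve it.

It remains to see that the path $\sigma_{\Omega,s}$ through $\sigma_\Omega$ stays in $\Stab(A)$. Suppose that $\sigma_{\Omega,s}$ has the full support property with constant $C$, and that the slicing of $\sigma_{\Omega,t}$ is at distance less than $\frac14$ from it. The $\sigma_{\Omega,s}$-HN factors of a $\sigma_{\Omega,t}$-semistable object $E$ have phases in an interval of length $\frac12$. Hence
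\[ \|\ch(E)\|\le\sqrt2\,C\,|Z_{\Omega,s}(E)|\le C'|Z_{\Omega,t}(E)|, \]
where the second inequality is the support property in Theorem~\ref{thm:input}(c). So the full support property is an open and closed condition on $s$.
\end{proof}

\subsection{Gieseker chamber}
For a tilting datum $(\eE;r,d,c)$, put $\kappa=(d/r,\,c/d)$. We order such pairs lexicographically.

\begin{lem}\label{lem:tilt}
Let $v\in\Gamma$ satisfy either $r(v)\ge0$ and $d(v)>0$, or $r(v)=d(v)=0$. Put $\ell=r(v)d-d(v)r$. Let $s>0$ be such that, for all $w\in\Gamma$,
\begin{equation}\label{eq:N}
0<d(w)\le d(v),\quad\ell(w)<0,\quad r(w)c(w)\le d(w)^2
\ \Longrightarrow\ \mu_s^\dagger(w)<\mu_s^\dagger(v).
\end{equation}
For an object $E$ of class $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ lies in $\eE^\dagger$ and is $\mu^\dagger_s$-semistable;
\item[(b)] $E$ lies in $\eE$, and $\kappa(F)\le\kappa(E)$ for all $0\ne F\subset E$ in $\eE$.
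\end{enumerate}
When they hold, the non-zero subobjects in $\eE^\dagger$ with $\mu_s^\dagger(F)=\mu_s^\dagger(E)$ are exactly the non-zero subobjects in $\eE$ with $\kappa(F)=\kappa(E)$.
\end{lem}

\begin{proof}
An object of $\eE^\dagger$ with $d=0$ has $r\le0$, with equality only if it lies in $\eE$. So the objects with $r=d=0$ form the same Serre subcategory of $\eE$ and of $\eE^\dagger$. All slopes are $+\infty$ on it. This settles the case $r(v)=d(v)=0$.

Let $d(v)>0$. A non-zero $Q\in\eE$ has $\ell(Q)<0$ if and only if $\mu(Q)<\mu(v)$. In particular $\ell<0$ on non-zero objects of $\fF$. We also use the following observation.
\begin{itemize}
\item[$(*)$] Let $E\in\eE$ be $\mu$-semistable of class $v$, and let $0\ne F\subset E$ have $\mu(F)=\mu(E)$. Then $F$ and $E/F$ lie in $\tT$, so $F\subset E$ in $\eE^\dagger$. Moreover $\mu_s^\dagger(F)-\mu_s^\dagger(E)=(c/d)(F)-(c/d)(E)$.
\end{itemize}

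Assume (a). Put $K=\hH^{-1}_\eE(E)$ and $T=\hH^0_\eE(E)$. The last HN factor $Q$ of $T$ is a quotient of $E$ in $\eE^\dagger$. If $\ell(Q)<0$, then $0<d(Q)\le d(v)$, and \eqref{eq:N} contradicts semistability. So all HN factors of $T$ have $\ell\ge0$. From $0=\ell(E)=\ell(T)-\ell(K)$ we get that $K=0$ and that all these factors have $\ell=0$. The first factor is a subobject of $E$ in $\eE^\dagger$, so it has $d>0$, and hence slope $\mu(v)$. Thus $E$ is $\mu$-semistable, and (b) follows from $(*)$.

Assume (b). Then $E$ is $\mu$-semistable and lies in $\tT$. Let $0\ne F\subset E$ in $\eE^\dagger$. Then $F\in\tT$, $d(F)\le d(v)$, and the kernel of $F\to E$ in $\eE$ lies in $\fF$. Let $F_1\subset F$ be the part of the HN filtration with slopes $\ge\mu(v)$.

We have $\ell(F_1)\ge0$, while the image of $F_1$ in $E$ has $\ell\le0$. So the kernel of $F_1\to E$ is an object of $\fF$ with $\ell\ge0$, and it vanishes. If $F_1\ne0$, then (b) and $(*)$ give $d(F_1)>0$ and $\mu^\dagger_s(F_1)\le\mu^\dagger_s(E)$. By \eqref{eq:N}, the HN factors of $F/F_1$ have $\mu_s^\dagger<\mu_s^\dagger(E)$. Hence $\mu^\dagger_s(F)\le\mu^\dagger_s(E)$, with equality only if $F=F_1$ and $\kappa(F)=\kappa(E)$. This proves (a), and together with $(*)$ it proves the last claim.
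\end{proof}

\begin{prop}\label{prop:chamber}
Let $H$ be an ample divisor, and define $v_0,\dots,v_3$ using $\Omega=\tau H$. Let $v\in\Gamma$ be a class for which some $v_i$ is non-zero, the first such being positive. Then there are $\sigma\in\Stab^\circ(A)$ and $\phi\in\BR$ with $Z_\sigma(v)\in\BR_{>0}e^{i\pi\phi}$, such that the $\sigma$-semistable objects of class $v$ and phase $\phi$ are exactly the $H$-Gieseker semistable sheaves of class $v$.
\end{prop}

\begin{proof}
Both tilting data take integer values. We first examine \eqref{eq:N} for such a datum when $d(v)>0$. Write $(r,d,c)$ for the values on $v$, and $(r',d',c')$ for those on a class $w$ satisfying the left side of \eqref{eq:N}. Then $r'd\ge rd'+1$. So $r'\ge1$, and
\[ \mu_s^\dagger(w)-\mu_s^\dagger(v)\le\frac{d'}{r'}-\frac cd-\frac s{d^2}. \]
Since $d'/r'\le d$, condition \eqref{eq:N} holds for $s\gg0$. It holds for all $s>0$ if $c>0$ and $d(d^2-rc)\le c$. Indeed, then $r'dc\ge rd'c+c\ge d'd^2$, that is, $d'/r'\le c/d$.

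Tensoring by $\oO_A(H)$ preserves Gieseker stability and $\Stab^\circ(A)$. So we may replace $v$ by $e^{mH}v$ with $m\gg0$. This replaces $v_1$ by $v_1+mv_0$ and $v_2$ by $v_2+2mv_1+m^2v_0$, and preserves $v_1^2-v_0v_2$. We may thus assume that either $v_0=v_1=0$, or
\[ v_1>0,\qquad v_2>v_0,\qquad v_1(v_1^2-v_0v_2)\le v_2 . \]
Then Lemma~\ref{lem:tilt} applies to $(\Coh(A);v_0,v_1,v_2)$ with $s=1$, and to \eqref{eq:second} with $s\gg0$.

Take $\sigma=\sigma_{\Omega,s}$ for such a large $s$. The two applications together say that an object $E$ of class $v$ is $\sigma$-semistable in $\aA$ if and only if it is a sheaf and no non-zero subsheaf has a lexicographically larger value of
\[ \Big(\frac{v_1}{v_0},\ \frac{v_2}{v_1},\ \frac{v_3-2v_1}{v_2-v_0}\Big). \]
If $E$ has dimension $k>0$, the first $3-k$ entries are $+\infty$ and the others have positive denominators. A subsheaf of smaller dimension has a larger triple. For a subsheaf of dimension $k$, comparing triples is the same as comparing successively the ratios $v_j/v_{3-k}$ for $j>3-k$. Since
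\[ 6\chi(E(mH))=v_0m^3+3v_1m^2+3v_2m+v_3, \]
this is Gieseker semistability. If $k=0$, both conditions always hold.
\end{proof}

\section{Wall-crossing}\label{s:wall}

\subsection{Invariants of Bridgeland semistable objects}
Let $\sigma=(Z,\pP)\in\Stab^\circ(A)$. By Theorems~\ref{thm:input}(d) and~\ref{thm:component}, Section~\ref{s:DT} applies to $\wW=\pP(\phi)$. We write $\delta_\sigma(v,\phi)$ and $\epsilon_\sigma(v,\phi)$ for the elements defined there. If $Z(v)\in\BR_{>0}e^{i\pi\phi}$, put $\DT_\sigma(v)=\DT_{\pP(\phi)}(v)$. If $Z(v)=0$, put $\DT_\sigma(v)=0$.

An autoequivalence $g$ identifies the moduli stacks, Hall products and Behrend functions for $\sigma$ with those for $g_*\sigma$. By (O) it also preserves $\A$-orbits and the orders of stabilizers. Hence the definition does not depend on the choice of $\phi$, and
\begin{equation}\label{eq:transport}
\DT_{g_*\sigma}(g_*v)=\DT_\sigma(v),\qquad\DT_\sigma(-v)=\DT_\sigma(v).
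\end{equation}

\begin{prop}\label{prop:DTH}
For every $v\in\Gamma$ and every ample divisor $H$, some $\sigma\in\Stab^\circ(A)$ satisfies $\DT_\sigma(v)=\DT_H(v)$.
\end{prop}

\begin{proof}
If all $v_i$ vanish, both sides are zero for $\sigma=\sigma_{\tau H}$. Otherwise we may change the sign of $v$ and take $\sigma,\phi$ from Proposition~\ref{prop:chamber}.

Let $E_1,\dots,E_k$ be non-zero objects whose classes sum to $v$, and apply the proposition to their direct sum. It shows that the $E_i$ all lie in $\pP(\phi)$ if and only if they are Gieseker semistable sheaves with a common reduced Hilbert polynomial. So the two logarithms defining $\epsilon(v)$ have the same non-zero terms.
\end{proof}

\subsection{Independence of the stability condition}

\begin{thm}\label{thm:constant}
If $v$ satisfies \eqref{eq:hyp}, then $\DT_\sigma(v)$ is constant on $\Stab^\circ(A)$.
\end{thm}

\begin{proof}
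We show that it is constant near each $\sigma=(Z,\pP)$. If $Z(v)=0$, the support property excludes semistable objects of class $v$ near $\sigma$, and the invariant vanishes there.

Suppose $Z(v)\in\BR_{>0}e^{i\pi\phi}$. Only finitely many classes of $\sigma$-semistable objects have $|Z|\le2|Z(v)|$. Choose $0<\eta<\frac18$ so that no such object has a phase $\psi$ with $0<|\psi-\phi|<2\eta$. Let $\sigma'$ be so close to $\sigma$ that the slicings are at distance less than $\eta$, and that $v$ has a $\sigma'$-phase $\phi'$ with $|\phi'-\phi|<\eta$.

Let $\Sigma=\{w\in\Gamma:Z(w)\in(0,1]\cdot Z(v)\}$, and let $E$ have class in $\Sigma$. If $E\in\pP(\phi)$, its $\sigma'$-HN factors have phases within $\eta$ of $\phi$. Conversely, suppose that its $\sigma'$-HN factors have such phases. Their own $\sigma$-HN factors have phases within $2\eta$ of $\phi$, so the sum of $|Z|$ over them is at most $|Z(v)|/\cos(2\pi\eta)<2|Z(v)|$. By the choice of $\eta$, all the $\sigma'$-HN factors lie in $\pP(\phi)$, and so does $E$.

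Work in $H(\pP(\phi))$ modulo the classes with $|Z|>|Z(v)|$. Existence and uniqueness of HN filtrations give
\[ 1+\sum_{w\in\Sigma}\delta_\sigma(w,\phi)=\prod_{|\psi-\phi|<\eta}\Big(1+\sum_{w\in\Sigma}\delta_{\sigma'}(w,\psi)\Big), \]
where the product is in order of decreasing $\psi$. Only finitely many terms are non-zero.

The logarithm of the factor indexed by $\psi$ is $\sum_{w\in\Sigma}\epsilon_{\sigma'}(w,\psi)$. Indeed, if $\sigma'$-semistable objects of phase $\psi$ have classes summing to $w\in\Sigma$, then their direct sum lies in $\pP(\phi)$, so each has class in $\Sigma$. By the Baker--Campbell--Hausdorff formula,
\[ (\BL-1)\epsilon_\sigma(v,\phi)-(\BL-1)\epsilon_{\sigma'}(v,\phi') \]
is a finite rational combination of iterated brackets of the elements $(\BL-1)\epsilon_{\sigma'}(w,\psi)$. By Proposition~\ref{prop:bracket}, each of these has the form $\{\alpha_1,\alpha_2\}$ with $\alpha_1,\alpha_2$ regular and invariant, and is annihilated by $I$. Thus $\DT_\sigma(v)=\DT_{\sigma'}(v)$.
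\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:DTH}, $\DT_H(v)$ is the constant of Theorem~\ref{thm:constant}, whatever the choice of $H$. Given $g$, use the same proposition to choose $\sigma\in\Stab^\circ(A)$ with $\DT_H(g_*v)=\DT_\sigma(g_*v)$. Then $g_*^{-1}\sigma\in\Stab^\circ(A)$ by Theorem~\ref{thm:component}, and \eqref{eq:transport} gives
\[ \DT_H(g_*v)=\DT_{g_*^{-1}\sigma}(v)=\DT_H(v).\qedhere \]
\end{proof}

\begin{thebibliography}{LMPSZ}

\bibitem[AHLH]{AHLH} J.~Alper, D.~Halpern-Leistner and J.~Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. \textbf{234} (2023).

\bibitem[BMS]{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016).

\bibitem[BMT]{BMT} A.~Bayer, E.~Macr\`i and Y.~Toda, \emph{Bridgeland stability conditions on threefolds I: Bogomolov--Gieseker type inequalities}, J. Algebraic Geom. \textbf{23} (2014).

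\bibitem[Beh]{Beh} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem[Br1]{Br1} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. \textbf{166} (2007).

\bibitem[Br2]{Br2} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[Br3]{Br3} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. \textbf{229} (2012).

\bibitem[Ch]{Ch} Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

\bibitem[FLZ]{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem[Gul]{Gul} M.~G.~Gulbrandsen, \emph{Donaldson--Thomas invariants for complexes on abelian threefolds}, Math. Z. \textbf{273} (2013).

\bibitem[Jo]{Jo} D.~Joyce, \emph{Configurations in abelian categories III. Stability conditions and identities}, Adv. Math. \textbf{215} (2007).

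\bibitem[JS]{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem[Li]{Li} C.~Li, \emph{A real reduction of stability conditions}, preprint, 2025.

\bibitem[LLL+]{LLL} C.~Li, Z.~Liu, Z.~Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.

\bibitem[LMPSZ]{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, preprint, 2025.

\bibitem[Lie]{Lie} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[Mu1]{Mu1} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978).

\bibitem[Mu2]{Mu2} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).

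\bibitem[OPT]{OPT} G.~Oberdieck, D.~Piyaratne and Y.~Toda, \emph{Donaldson--Thomas invariants of abelian threefolds and Bridgeland stability conditions}, J. Algebraic Geom. \textbf{31} (2022), arXiv:1808.02735.

\bibitem[OS]{OS} G.~Oberdieck and J.~Shen, \emph{Reduced Donaldson--Thomas invariants and the ring of dual numbers}, Proc. Lond. Math. Soc. \textbf{118} (2019).

\bibitem[Or]{Or} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002).

\bibitem[Pi]{Pi} D.~Piyaratne, \emph{Stability conditions under the Fourier--Mukai transforms on abelian threefolds}, arXiv:1709.09351.

\bibitem[PT]{PT} D.~Piyaratne and Y.~Toda, \emph{Moduli of Bridgeland semistable objects on 3-folds and Donaldson--Thomas invariants}, J. Reine Angew. Math. \textbf{747} (2019).

\bibitem[Poi]{Poi} B.~Poizat, \emph{Une th\'eorie de Galois imaginaire}, J. Symbolic Logic \textbf{48} (1983).

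\bibitem[Pol]{Pol} A.~Polishchuk, \emph{Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. \textbf{54} (2014).

\bibitem[To]{To} Y.~Toda, \emph{Hall algebras in the derived category and higher-rank DT invariants}, Algebr. Geom. \textbf{7} (2020).

\bibitem[Xu]{Xu} C.~Xu, \emph{Bridgeland stability and Gieseker stability I: Limit stability}, arXiv:2610.37032.

\end{thebibliography}

\end{document}
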